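\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\S{\mathbf{S}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Three Bodies and Complex Rotations]{Regularization, Reduction and Blow-Up of the Planar Three-Body Problem by Complex Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moeckel and Montgomery showed that the planar three-body problem can be reduced, regularized at all binary collisions and blown up at triple collision, symmetrically in the bodies, so as to give a complete flow in dimension five. We give a short proof. The square roots of the three sides lie on a cone on which $SO(3,\C)$ acts, and we take the momentum map of this action as the momentum variable. It is unchanged by rotations of the triangle, and it satisfies the same polynomial equations for every angular momentum. Reduction and blow-up become substitutions, and completeness follows from a linear growth estimate.
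\end{abstract}

\maketitle

\section{Introduction and History}

Three things stand between Newton's equations for three bodies in the plane and a global flow of the least possible dimension: the Euclidean symmetry, the binary collisions and the triple collision. Each has a classical remedy. The difficulty is to make the remedies work together, for all three pairs of bodies and for every angular momentum.

Moeckel and Montgomery \cite{MM} achieved this. They found a reduced Hamiltonian system on $T^*\R^+\times T^*\S^2$, with a twisted symplectic form, which is analytic at the binary collisions and covers the usual reduced problem four-to-one. After blow-up, each level of energy and angular momentum is a five-dimensional space carrying a complete analytic flow, with a boundary in place of triple collision. Our purpose is to give a short, self-contained proof of this result for all masses, energies and angular momenta. It appears below as theorems~\ref{th_reduced} and~\ref{th_complete}.

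Levi-Civita \cite{LC} removed a binary collision by taking a complex square root and changing the timescale. Waldvogel \cite{W1} and Heggie \cite{Heggie} treated all three binary collisions at once without reducing by rotations. Lemaitre \cite{Lem} combined regularization with reduction and discovered the four-fold branched cover of the shape sphere. McGehee \cite{McG} introduced the blow-up of triple collision. For zero angular momentum, Waldvogel \cite{W2} carried out all three steps, using a polynomial Hamiltonian which is also described by Rose and Dullin \cite{RD}.

The proof in \cite{MM} works with fourteen homogeneous variables, subject to constraints and auxiliary symmetries, and passes through a chain of equivalent reduced systems. The momentum is split into radial, rotational and shape parts by the mass metric. This calls for Fubini--Study computations of the kinetic energy and of a curvature term, which must then be carried through regularization and blow-up. Completeness is deduced from the classical fact that solutions do not become unbounded in finite Newtonian time.

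We know of no other derivation of the full result. Stoica \cite{Stoica} takes the system of \cite{MM} as given. Arunasalam, Dullin and Nguyen \cite{ADN} reduce the regularized problem by invariants to a Lie--Poisson system with more variables. Knauf and Montgomery \cite{KM} obtain a complete flow for $n$ bodies, but they blow up binary collisions instead of continuing through them. Moeckel \cite{Moe} proves completeness for the isosceles problem from the energy relation, and our estimate is in the same spirit.

We keep the configuration space of \cite{MM}: the cone $z_1^2+z_2^2+z_3^2=0$ of square roots of the sides, viewed as a space of orthogonal frames. The simplification comes from the momenta. We do not split them, but use
$$w_1=2z_2z_3\bar p_1,\qquad w_2=2z_3z_1\bar p_2,\qquad w_3=2z_1z_2\bar p_3,$$
where $p_j$ is the momentum of the $j$-th body. Up to conjugation, such expressions occur in \cite{MM} as abbreviations in the kinetic energy. Our observation is that they are global fiber coordinates on the cotangent bundle of the cone, and that they form the momentum map of $SO(3,\C)$. The kinetic energy is diagonal in $w$, and Hamilton's equations are two cross-product formulas, as for a heavy top. The way we derive them is the familiar one for collective Hamiltonians \cite{GS}.

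After eliminating translations, we regularize in section~\ref{sec_reg}, reduce by rotations in section~\ref{sec_rot} and blow up in section~\ref{sec_blowup}. The last subsection checks that the resulting flow is exactly that of \cite{MM}. No result of that paper is used in the proofs.

\section{Reduction by Translations}

Let $m_j>0$ be the masses and $q_j,p_j\in\C$ the positions and momenta, with $\sum p_j=0$. Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and sums run over the three such permutations. Put
$$Q_j=q_k-q_l,\qquad r_j=|Q_j|,\qquad \cW=\{Q\in\C^3:Q_1+Q_2+Q_3=0\}.$$
The translation-reduced phase space is $T^*\cW=\{(Q,p):\sum Q_j=\sum p_j=0\}$. Its canonical one-form is $\theta=\re\sum\bar p_j\,dq_j$ and its symplectic form is $-d\theta$. The energy and angular momentum are
$$H=\sum\frac{|p_j|^2}{2m_j}-\sum\frac{m_km_l}{r_j},\qquad \mu=\im\sum\bar q_jp_j .$$

\section{Levi-Civita Regularization}\label{sec_reg}

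\subsection{Momenta on the Cone}
Extend the dot and cross products complex-bilinearly to $\C^3$, so that $(\xi\times z)_j=\xi_kz_l-\xi_lz_k$. The substitution $Q_j=z_j^2$ replaces $\cW\setminus0$ by the smooth cone
$$\cC=\{z\in\C^3\setminus0: z\cdot z=0\}.$$
The linear map $\xi\mapsto\xi\times z$ has kernel $\C z$ and image $T_z\cC=\{v:v\cdot z=0\}$. Hence every real covector at $z$ has the form
\begin{equation}\label{eq_pairing}
\xi\times z\longmapsto\re(w\cdot\xi)
\end{equation}
for a unique $w\in\C^3$ with $w\cdot z=0$. Thus
$$T^*\cC=\{(z,w)\in\cC\times\C^3: w\cdot z=0\}.$$
A rotation $T\in SO(3,\C)$ preserves both products, so by (\ref{eq_pairing}) its cotangent lift is $(z,w)\mapsto(Tz,Tw)$. Likewise, multiplication by a complex number $c\ne0$ lifts to $(z,w)\mapsto(cz,w)$.

\begin{lemma}\label{lem_lift}
The equations
\begin{equation}\label{eq_lift}
Q_j=z_j^2,\qquad w_j=2z_kz_l\,\bar p_j
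\end{equation}
define an eight-fold covering $(z,w)\mapsto(Q,p)$ from the part of $T^*\cC$ where $z_1z_2z_3\ne0$ onto the collision-free part of $T^*\cW$. It preserves the canonical one-forms.
\end{lemma}

\begin{proof}
There are eight choices of square roots, and each determines $w$ from $p$ and conversely. The constraints correspond because $w\cdot z=2z_1z_2z_3\sum\bar p_j$. The tangent vector $\delta z=\xi\times z$ is realized by the displacements $\delta q_j=2\xi_jz_kz_l$, since
$$\delta q_k-\delta q_l=2z_j(\xi_kz_l-\xi_lz_k)=2z_j\,\delta z_j=\delta Q_j.$$
On this vector $\theta$ takes the value $\re\sum\bar p_j\,\delta q_j=\re(w\cdot\xi)$.
\end{proof}

\subsection{The Regularized Equations}
Fix an energy $h$. Since $r_j=|z_j|^2$ and $|w_j|^2=4r_kr_l|p_j|^2$, the function $F=r_1r_2r_3(H-h)$ becomes
\begin{equation}\label{eq_F}
F=\sum\frac{r_j|w_j|^2}{8m_j}-\sum m_km_l\,r_kr_l-h\,r_1r_2r_3 ,
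\end{equation}
a polynomial defined on all of $T^*\cC$. Regarding $F$ as a function of the $r_j$ and $w_j$, we have $dF=\re(\xi\cdot dw)+\sum f_j\,dr_j$, where now
$$\xi_j=\frac{r_j\bar w_j}{4m_j},\qquad f_j=\frac{|w_j|^2}{8m_j}-m_j(m_kr_k+m_lr_l)-h\,r_kr_l .$$
Write $f\bar z$ for the vector with components $f_j\bar z_j$.

\begin{theorem}\label{th_regularized}
Hamilton's equations for $F$ on $T^*\cC$ are
\begin{equation}\label{eq_ode}
\frac{dz}{ds}=\xi\times z,\qquad \frac{dw}{ds}=\xi\times w-2\,z\times(f\bar z).
\end{equation}
Away from collisions, the solutions with $F=0$ are the lifts of the three-body motions of energy $h$, with $dt=r_1r_2r_3\,ds$. At a point where $F=0$ and $z_j=0$ we have $dz_j/ds\neq0$. Thus binary collisions are isolated, and solutions pass through them analytically.
\end{theorem}

\begin{proof}
A Hamiltonian vector field at a point depends only on the differential of the Hamiltonian there. So we may freeze $\xi$ and $f$ and replace $F$ by
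$$\re(w\cdot\xi)+\sum f_j|z_j|^2.$$
The first term is the pairing of the covector with the vector field $\xi\times z$. It therefore generates the cotangent lift of that field, which is $(\xi\times z,\xi\times w)$. The second term depends only on $z$, so it fixes $z$ and changes the covector at a rate equal to minus its differential. On a tangent vector $\chi\times z$, this differential has the value
$$2\re\big(f\bar z\cdot(\chi\times z)\big)=\re\big(\chi\cdot(2\,z\times f\bar z)\big).$$
By (\ref{eq_pairing}), this proves (\ref{eq_ode}).

The second assertion follows from lemma~\ref{lem_lift}, because $dF=r_1r_2r_3\,dH$ along $\{H=h\}$.

If $z_j=0$, the constraints give $z_k\ne0$ and $(z_l,w_l)=\pm i(z_k,w_k)$. Then
$$\frac{dz_j}{ds}=\xi_kz_l-\xi_lz_k=\pm\frac i4\Big(\frac1{m_k}+\frac1{m_l}\Big)r_kz_k\bar w_k .$$
This is nonzero, since $w_k=w_l=0$ would give $F=-m_km_lr_kr_l<0$.
\end{proof}

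\section{Reduction by Rotations -- the Regularized Shape Sphere}\label{sec_rot}

\subsection{Size and Shape}
We measure size by the semiperimeter $r=\frac12(r_1+r_2+r_3)$. Write
$$z=\sqrt r\,\zeta,\qquad \zeta=a+ib,\qquad n=b\times a,\qquad a,b\in\R^3.$$
The equation $z\cdot z=0$ says that $a,b$ are orthonormal, so $\cC\simeq\R^+\times SO(3)$. The matrix with columns $b,a,n$ is a rotation. Using the orthonormality of its columns and of its rows, we find
\begin{equation}\label{eq_frame}
\begin{gathered}
n\cdot\zeta=0,\qquad n\times\zeta=i\zeta,\\
\rho_j:=|\zeta_j|^2=1-n_j^2,\qquad \zeta_k\bar\zeta_l=-n_kn_l+i\,n_j .
\end{gathered}
\end{equation}
In particular $r_j=r(1-n_j^2)$.

The circle action $(z,w)\mapsto(cz,w)$, $|c|=1$, preserves $F$ and multiplies $Q$ by $c^2$. It turns $a,b$ in their plane, so its orbits are labeled by $(r,n,w)$. In particular $n$ identifies the conic $\bP(\cC)$ with $\S^2$.

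The generator of the action is $\delta z=iz=n\times z$, which corresponds to $\delta q_j=2iq_j$. By (\ref{eq_pairing}) and lemma~\ref{lem_lift}, its momentum is
\begin{equation}\label{eq_mu}
\re(n\cdot w)=2\mu .
\end{equation}
This formula extends $\mu$ to the binary collisions. Finally, the solutions of $w\cdot z=0$ are exactly the vectors
\begin{equation}\label{eq_w}
w=n\times y+iy+2(\mu+i\,rp_r)\,n,\qquad y\in\R^3,\quad y\cdot n=0,\quad \mu,p_r\in\R.
\end{equation}
Indeed, these are solutions by (\ref{eq_frame}), and they fill a real vector space of dimension four. The real part $n\times y+2\mu n$ is the same combination that links the Kirchhoff equations to a magnetic monopole on the sphere \cite{NS}.

\subsection{Lemaitre's Map}
Squaring induces a map $\pi$ from $\S^2=\bP(\cC)$ onto the shape sphere $\bP(\cW)$. Let $V\subset SO(3)$ be the group of order four formed by the identity and the half-turns about the coordinate axes.

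\begin{lemma}\label{lem_lemaitre}
The fibers of $\pi$ are the orbits of $V$. The map is a local diffeomorphism except at the six points where some $n_j=\pm1$. These lie in pairs over the three binary collision shapes, and near each of them $\pi$ is complex squaring in suitable coordinates. The rotations of the octahedron with these six vertices cover the relabelings of the bodies.
\end{lemma}

\begin{proof}
Two points of $\bP(\cC)$ have the same image exactly when they differ by sign changes of the $z_j$. The group of sign changes is $\{\pm1\}\times V$, and $-1$ acts trivially on $\bP(\cC)$. Also $n(Tz)=Tn(z)$ for $T\in SO(3)$. This gives the fibers.

Squaring is a local diffeomorphism unless some $z_j=0$, that is, $n_j=\pm1$. At such a point $z_j/z_k$ and $Q_j/Q_k=(z_j/z_k)^2$ are local coordinates on the two curves. The octahedral rotations are the signed permutation matrices of determinant one. They permute the $Q_j$, and so does a relabeling, up to a common sign.
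\end{proof}

\subsection{The Reduced Hamiltonian}
We use the reduction theorem \cite{Meyer,MW} in the following form. For a free Hamiltonian circle action, the quotient of a momentum level is a manifold, with a unique symplectic form that pulls back to the restriction of the original one. The flow of an invariant Hamiltonian descends to the Hamiltonian flow of the induced function.

\begin{theorem}\label{th_reduced}
For every $\mu$, the reduction of $T^*\cC$ at angular momentum $\mu$ is $T^*\R^+\times T^*\S^2=\{(r,p_r,n,y)\}$. Its symplectic form is the canonical one plus $2\mu\sigma$, where $\sigma$ is the area form of $\S^2$. The reduced Hamiltonian is the polynomial obtained from (\ref{eq_F}) by substituting $r_j=r(1-n_j^2)$ and (\ref{eq_w}).

Away from binary collisions, the reduced space is a four-fold symplectic cover, lying over $\pi$, of the three-body phase space reduced by translations and rotations. The flow on $\{F=0\}$ covers the reduced three-body flow of energy $h$, with $dt=r_1r_2r_3\,ds$, and continues it analytically through all binary collisions.
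\end{theorem}

\begin{proof}
The quotient is identified by (\ref{eq_mu}) and (\ref{eq_w}). A tangent vector to $\cC$ consists of a change of size $\delta r$ and an infinitesimal rotation $\omega\in\R^3$ of the frame. By (\ref{eq_frame}),
$$\delta z=\omega\times z+\frac{\delta r}{2r}\,z=\Big(\omega-\frac{i\,\delta r}{2r}\,n\Big)\times z .$$
By (\ref{eq_pairing}) and (\ref{eq_w}), the canonical one-form takes the value
$$p_r\,\delta r+y\cdot(\omega\times n)+2\mu\,n\cdot\omega .$$
Now $\omega\times n=\delta n$ and $n\cdot\omega=a\cdot(\omega\times b)=a\cdot\delta b$. Therefore
$$\theta=p_r\,dr+y\cdot dn+2\mu\,a\cdot db .$$
Expanding $da$ and $db$ in the frame gives $d(a\cdot db)=(a\cdot dn)\wedge(b\cdot dn)=-\sigma$. So on a level of $\mu$, the form $-d\theta$ is as claimed.

The deck group in lemma~\ref{lem_lift} is $\{\pm1\}\times V$. The first factor lies in the circle, and $V$ acts freely on the collision-free values of $n$. Hence the covering becomes four-fold after reduction. The remaining assertions follow from theorem~\ref{th_regularized}.
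\end{proof}

No body has been preferred. An octahedral rotation acts by $(n,w)\mapsto(Tn,Tw)$, and it preserves $F$ if the masses are permuted accordingly.

\begin{example}[Zero Angular Momentum]
Put $x=\sqrt r\,n$ and let $\gamma\in\R^3$ be its conjugate momentum. For $\mu=0$ we get $r_j=x_k^2+x_l^2$ and $w=x\times\gamma+i|x|\gamma$. Then (\ref{eq_F}) is Waldvogel's Hamiltonian, as displayed in \cite[(2), (3)]{RD}.
\end{example}

\section{Blowing Up Triple Collision}\label{sec_blowup}

\subsection{The Blown-Up Equations}
McGehee's scaling of the momenta amounts to treating $w$ like $z$. Put
$$u=w/\sqrt r,\qquad \eta=\xi/r^{3/2},\qquad \phi=f/r,\qquad G=F/r^2.$$
Explicitly, with $\rho_j=1-n_j^2$,
\begin{gather*}
\eta_j=\frac{\rho_j\bar u_j}{4m_j},\qquad 
\phi_j=\frac{|u_j|^2}{8m_j}-m_j(m_k\rho_k+m_l\rho_l)-hr\rho_k\rho_l,\\
G=\sum\frac{\rho_j|u_j|^2}{8m_j}-\sum m_km_l\,\rho_k\rho_l-hr\rho_1\rho_2\rho_3 .
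\end{gather*}
For $B\in\R^3$, (\ref{eq_frame}) gives $iB\times\zeta=B\times(n\times\zeta)=(B\times n)\times\zeta-(B\cdot n)\zeta$. Taking $B=\im\eta$ separates the motion of $z$ into a real rotation and a dilation:
$$\eta\times z=\omega\times z+\kappa z,\qquad \omega=\re\eta+(\im\eta)\times n,\qquad\kappa=-n\cdot\im\eta .$$

Let $g(r,n)$ be a positive analytic function on $[0,\infty)\times\S^2$. Define a new time $\tau$ by $ds=g\,r^{-3/2}d\tau$, so that $dt=g\,r^{3/2}\rho_1\rho_2\rho_3\,d\tau$. Then (\ref{eq_ode}) becomes $\zeta'=g\,\omega\times\zeta$ together with
\begin{equation}\label{eq_blownup}
\begin{aligned}
r'&=2g\,\kappa\,r,\\
n'&=g\,\omega\times n,\\
u'&=g\,\big(\eta\times u-\kappa u-2\,\zeta\times(\phi\bar\zeta)\big).
\end{aligned}
\end{equation}
This is a closed system in $(r,n,u)$, because (\ref{eq_frame}) gives
$$\big(\zeta\times(\phi\bar\zeta)\big)_j=n_kn_l(\phi_k-\phi_l)+i\,n_j(\phi_k+\phi_l).$$
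Apart from the factor $g$, it is polynomial.

By (\ref{eq_w}), the condition $u\cdot\zeta=0$ defines a real vector bundle of rank four over $\S^2$. Hence
$$\cE=\{(r,n,u):r\ge0,\ |n|=1,\ u\cdot\zeta=0\}$$
is a seven-dimensional analytic manifold with boundary, and it is closed in $\R\times\R^3\times\C^3$. The energy level and the integral manifolds are
\begin{align*}
\cN(h)&=\{(r,n,u)\in\cE: G=0\},\\
\cM(h,\mu)&=\{(r,n,u)\in\cN(h):\sqrt r\,\re(n\cdot u)=2\mu\}\qquad(\mu\ne0),\\
\cM(h,0)&=\{(r,n,u)\in\cN(h):\re(n\cdot u)=0\}.
\end{align*}
By construction, the part of $\cM(h,\mu)$ with $r>0$ is the level $\{F=0\}$ of theorem~\ref{th_reduced}, and there (\ref{eq_blownup}) is the regularized, reduced flow in the time $\tau$. The set $\cN(h)\cap\{r=0\}$ is the \emph{collision manifold}.

\subsection{Completeness}
Let $\beta(r)=\sqrt{1+r\max(h,0)}$. We require that $g\beta$ be bounded. For example, $g=1/(1+r)$ works for every energy, and $g=1$ works when $h\le0$.

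\begin{theorem}\label{th_complete}
The sets $\cN(h)$ and $\cM(h,0)$ are analytic manifolds with boundary $\{r=0\}$, of dimensions six and five. For $\mu\ne0$, the set $\cM(h,\mu)$ lies in $\{r>0\}$ and is a five-dimensional analytic manifold away from any relative equilibria it contains.

If $g\beta$ is bounded, then (\ref{eq_blownup}) defines a complete analytic flow on $\cN(h)$. This flow leaves invariant the collision manifold and every $\cM(h,\mu)$.
\end{theorem}

\begin{proof}
Let $Z$ be the generator of the scaling $(r,n,u)\mapsto(\lambda r,n,\sqrt\lambda\,u)$. It is tangent to $\{r=0\}$ and to $\{\re(n\cdot u)=0\}$, and
$$ZG=G+\sum m_km_l\,\rho_k\rho_l .$$
The sum is positive, since at most one $\rho_j$ vanishes. So $0$ is a regular value of $G$ on $\cE$, on $\cE\cap\{\re(n\cdot u)=0\}$, and on their boundaries. This proves the first assertion.

For $\mu\ne0$, the level $\{F=0\}$ in the reduced space is regular except at restpoints of the reduced flow. By theorem~\ref{th_regularized} these are not binary collisions, so they are relative equilibria.

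Where $r>0$, the analytic vector field (\ref{eq_blownup}) is tangent to $\cN(h)$ and preserves $\mu$. By continuity it is also tangent to $\cN(h)$ and $\cM(h,0)$ at their boundary points. It is tangent to $\{r=0\}$ by the first equation. So we have a local flow with the stated invariant sets.

It remains to bound the solutions. Let $C$ denote constants depending only on the masses and $h$. Since $0\le\rho_j=|\zeta_j|^2\le1$, the equation $G=0$ gives
$$|\zeta_j|\,|u_j|\le C\beta .$$
It follows from the formulas for $\eta$, $\kappa$ and $\phi$ that
$$|\eta|+|\kappa|\le C\beta,\qquad |\phi_j\bar\zeta_j|\le C\big(\beta|u|+1+r\big).$$
Substituting in (\ref{eq_blownup}) and using $\beta\ge1$, we get
$$|r'|+|u'|\le C\,g\beta\,\big(1+r+|u|\big).$$
As $g\beta$ is bounded, Gronwall's inequality bounds $r$ and $u$ on every bounded time interval. On such an interval the solution stays in a compact subset of $\cN(h)$. Hence it exists for all $\tau\in\R$.
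\end{proof}

Since the boundary is invariant, a solution needs infinite time $\tau$ to reach triple collision. Adjoining the equation $\zeta'=g\,\omega\times\zeta$ on the compact space $SO(3)$ gives the complete seven-dimensional flow in which rotations have not been reduced.

\begin{remark}
At a relative equilibrium the differential of the reduced energy vanishes in any coordinates, so the proviso in theorem~\ref{th_complete} must be understood in \cite{MM} as well. It concerns only the finitely many values of $h\mu^2$ belonging to the solutions of Euler and Lagrange. Completeness holds for those values too.
\end{remark}

\subsection{The Mass-Metric Variables}
The proof is finished, and it remains only to translate it into the variables of \cite{MM}. Let $\langle Q,Q'\rangle=\sum m_km_l\bar Q_jQ'_j/(m_1+m_2+m_3)$ be the mass metric, and put
$$R=\sqrt{\langle Q,Q\rangle},\qquad A=\im\langle Q,dQ\rangle/R^2,\qquad Q_j=z_j^2.$$
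Both are analytic on $\cC$, and $R=r\,\ell(n)$ with $\ell$ positive and analytic. On the tangent vectors $z$ and $iz$, the form $dR/R$ takes the values $2,0$ and $A$ takes the values $0,2$. So a covector with angular momentum $\mu$ has a unique expression
$$p_R\,dR+\mu A+\alpha,\qquad\alpha\in T^*\bP(\cC).$$
The reduced, regularized variables of \cite{MM} are $(R,p_R,[z],\alpha)$. In them, the symplectic form of theorem~\ref{th_reduced} is the canonical one minus $\mu\,dA$, and $dA$ is twice the pull-back by $\pi$ of the Fubini--Study form. This is the twisted form used there. The Hamiltonian used there is $(H-h)r_1r_2r_3/(2r)^3=F/8r^3$, which has the same zero level as $F$ and the same orbits on it.

The blown-up momenta of \cite{MM} are $\psi(R)R^{-2}(Rp_R,\mu,\alpha)$, where $\psi(R)=(R/(1+R))^{3/2}$. Complex scaling of $z$ preserves $w$, $dR/R$ and $A$. Hence $(Rp_R,\mu,\alpha)$ is obtained from $w=\sqrt r\,u$ by a linear isomorphism depending analytically on $n$ alone. The remaining factor
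$$\psi(R)R^{-2}\sqrt r=\ell^{-1/2}(1+R)^{-3/2}$$
is positive and analytic for $r\ge0$. So the two sets of blown-up variables are related by an analytic diffeomorphism, boundary included.

Finally, the timescale of \cite{MM} is $dt=\frac18\psi(R)\rho_1\rho_2\rho_3\,d\tau$. This is the choice
$$g=\tfrac18\big(\ell/(1+r\ell)\big)^{3/2},$$
for which $g\beta$ is bounded. With this $g$, the complete flow of theorem~\ref{th_complete} is the flow of Moeckel and Montgomery. For $\mu=0$, their five-dimensional variety is the union of the two invariant sets $\cM(h,0)$ and $\cN(h)\cap\{r=0\}$.

\begin{thebibliography}{99}

\bibitem{ADN} S. Arunasalam, H. R. Dullin and D. M. H. Nguyen, \emph{The Lie--Poisson structure of the symmetry reduced regularized $n$-body problem}, J. Phys. A \textbf{48} (2015), 065202.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{The moment map and collective motion}, Ann. Physics \textbf{127} (1980), 220--253.

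\bibitem{Heggie} D. C. Heggie, \emph{A global regularisation of the gravitational $N$-body problem}, Celestial Mech. \textbf{10} (1974), 217--241.

\bibitem{KM} A. Knauf and R. Montgomery, \emph{Compactification of the energy surfaces for $n$ bodies}, arXiv:2307.03837.

\bibitem{Lem} G. Lemaitre, \emph{The three body problem}, NASA Report CR-110, 1964.

\bibitem{LC} T. Levi-Civita, \emph{Sur la r\'egularisation du probl\`eme des trois corps}, Acta Math. \textbf{42} (1920), 99--144.

\bibitem{MW} J. Marsden and A. Weinstein, \emph{Reduction of symplectic manifolds with symmetry}, Rep. Math. Phys. \textbf{5} (1974), 121--130.

\bibitem{McG} R. McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. \textbf{27} (1974), 191--227.

\bibitem{Meyer} K. R. Meyer, \emph{Symmetries and integrals in mechanics}, Dynamical Systems (M. Peixoto, ed.), Academic Press, 1973, 259--272.

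\bibitem{Moe} R. Moeckel, \emph{Scattering in the positive energy isosceles three-body problem}, arXiv:2602.17506.

\bibitem{MM} R. Moeckel and R. Montgomery, \emph{Symmetric regularization, reduction and blow-up of the planar three-body problem}, Pacific J. Math. \textbf{262} (2013), 129--189. Our comparisons refer to the preprint, arXiv:1202.0972.

\bibitem{NS} S. P. Novikov and I. Shmel'tser, \emph{Periodic solutions of Kirchhoff's equations for the free motion of a rigid body in a fluid and the extended theory of Lyusternik--Shnirel'man--Morse. I}, Funct. Anal. Appl. \textbf{15} (1981), 197--207.

\bibitem{RD} D. Rose and H. R. Dullin, \emph{A symplectic integrator for the symmetry reduced and regularised planar 3-body problem with vanishing angular momentum}, arXiv:1302.0912.

\bibitem{Stoica} C. Stoica, \emph{A note on singular boundary regularisation in Hamiltonian systems}, arXiv:2607.09952.

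\bibitem{W1} J. Waldvogel, \emph{A new regularization of the planar problem of three bodies}, Celestial Mech. \textbf{6} (1972), 221--231.

\bibitem{W2} J. Waldvogel, \emph{Symmetric and regularized coordinates on the plane triple collision manifold}, Celestial Mech. \textbf{28} (1982), 69--82.

\end{thebibliography}

\end{document}
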